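\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\title[A short proof in the two stable ranges]{Howe duality over finite
fields: A short proof in the two stable ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
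S.~Kriz decomposed the restriction of an oscillator representation over a
finite field to a symplectic-orthogonal dual pair in both stable ranges,
together with its endomorphism algebra over the larger group. We give a
short proof which treats the two ranges at once. The claimed decomposition
maps onto the oscillator representation for trivial reasons. Counting the
Lagrangians of a doubled space in two ways then shows that this map is an
isomorphism, and that the summands are as claimed. We also correct a
quadratic character in the original statement.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note is about the decomposition of an oscillator representation over a
finite field under a dual pair formed by a symplectic and an orthogonal
group. The problem goes back to R.~Howe \cite{Howe}. For unipotent
representations, an answer was conjectured by A.-M.~Aubert, J.~Michel and
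R.~Rouquier \cite{AMR}, and proved by S.-Y.~Pan \cite{Pan} and by
J.-J.~Ma, C.~Qiu and J.~Zou \cite{MQZ}. A survey is given in \cite{Aubert}.

A more elementary theory exists when one member of the pair is much larger
than the other. For a large symplectic group, S.~Gurevich and Howe
\cite{GHSmall,GHRank} described the part of highest rank by means of their
\emph{eta correspondence}, and F.~Montealegre-Mora and D.~Gross \cite{MG1}
found the remaining summands. S.~Kriz \cite{Kriz} determined the
endomorphism algebra and the full decomposition both in this case and in the
opposite one, where a \emph{zeta correspondence} takes the place of eta. Our
aim is a short proof of her theorem.

\vspace{3mm}

Fix an odd prime power $q$ and a non-trivial additive character $\psi$ of
$\F_q$. Let $\epsilon$ be the quadratic character of $\F_q^\times$, and let
$\omega[\bV]$ be the oscillator representation attached to $\psi$ and a
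symplectic $\F_q$-space $\bV$. For a finite group $G$, the set of its
irreducible complex representations is written $\widehat G$.

Let $V$ be a symplectic space of dimension $2N$, and let $W$ be an
$n$-dimensional space with a non-degenerate symmetric bilinear form $B$. We
call a subspace \emph{isotropic} if the form vanishes identically on it. For
$U=V$ or $W$, let $h_U$ be the Witt index, and fix isotropic subspaces
$Z_0\subset\dots\subset Z_{h_U}$ of $U$ with $\dim Z_k=k$. Put
$U[-k]=Z_k^\perp/Z_k$, and let $P_k^U$ be the stabilizer of $Z_k$ in the
isometry group of $U$. It maps onto the product of $\GL(Z_k)$ and the
isometry group of $U[-k]$, and representations of these two groups are
regarded as representations of $P_k^U$. This applies in particular to the
character $\epsilon(\det)$ of $\GL(Z_k)$. Finally, $\delta$ denotes the
character $\epsilon\circ\det$ of $\Or(W)$.

\begin{definition}
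The pair $(\Sp(V),\Or(W))$ lies in the \emph{symplectic stable range} when
$n\le N$, and in the \emph{orthogonal stable range} when $2N\le h_W$.
\end{definition}

In the symplectic stable range, we write
$\eta^V_W:\widehat{\Or(W)}\hookrightarrow\widehat{\Sp(V)}$ for the eta
correspondence. Its definition is recalled in Subsection \ref{SubRanges}.

\begin{theorem}\label{Main}
Regard $\omega[V\otimes W]$ as a representation of $\Sp(V)\times\Or(W)$.
\begin{enumerate}
\item\label{MainSp} In the symplectic stable range,
\[
\End_{\Sp(V)}(\omega[V\otimes W])\cong
\bigoplus_{k=0}^{h_W}M_{|\Or(W)/P_k^W|}\bigl(\C\Or(W[-k])\bigr),
\]
and $\omega[V\otimes W]$ is isomorphic to
\begin{equation}\label{EtaDec}
\bigoplus_{k=0}^{h_W}\ \bigoplus_{\rho\in\widehat{\Or(W[-k])}}
\eta^V_{W[-k]}(\rho)\otimes\Ind_{P_k^W}^{\Or(W)}(\rho).
\end{equation}

\item\label{MainO} In the orthogonal stable range,
\[
\End_{\Or(W)}(\omega[V\otimes W])\cong
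\bigoplus_{k=0}^{N}M_{|\Sp(V)/P_k^V|}\bigl(\C\Sp(V[-k])\bigr).
\]
There are injections
$\zeta^W_V:\widehat{\Sp(V)}\hookrightarrow\widehat{\Or(W)}$, one for each
even dimension $\dim V\le h_W$, whose images are pairwise disjoint, such
that $\omega[V\otimes W]$ is isomorphic to
\begin{equation}\label{ZetaDec}
\bigoplus_{k=0}^{N}\ \bigoplus_{\rho\in\widehat{\Sp(V[-k])}}
\Ind_{P_k^V}^{\Sp(V)}\bigl(\rho\otimes\epsilon(\det)^n\bigr)\otimes
\bigl(\zeta^W_{V[-k]}(\rho)\otimes\delta^N\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

All of these isomorphisms are made explicit in Section \ref{SecProof}.

\vspace{3mm}

\noindent{\bf Comment:} This is Theorem 2 of \cite{Kriz}, with one
correction. The character of $\GL(Z_k)$ is printed there as $\epsilon(\det)$
in both parts. It should be $\epsilon(\det)$ raised to the dimension of the
larger space, so it is trivial in \eqref{EtaDec} (in agreement with
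\cite{MG1}), and in \eqref{ZetaDec} for even $n$. The Appendix shows that
the correction is necessary. The factor $\delta^N$ is only a normalization.
For a given $V$, it can be absorbed into the maps $\zeta$; we keep it
separate so that the same maps serve for all $V$.

\vspace{3mm}

The earlier proofs establish by hand that the expected summands are present
and independent. Kriz realizes generators of each of the two groups inside
the endomorphism algebra, proves an identity of Gaussian binomial
coefficients, applies it to each type of form, and ends with an induction on
the Witt index and a comparison of dimensions. The proof in \cite{MG1}, which
covers the symplectic range, combines the theory of rank with an analysis of
Fourier transforms. The closest argument we know is a later one by
Montealegre-Mora and Gross \cite{MG2}, for tensor powers of the Clifford
group. It also splits the representation into pieces indexed by isotropic
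subspaces, and relies on a theory of rank and on the commutant theorem of
Gross, S.~Nezami and M.~Walter \cite{GNW}.

Here we define the pieces so that they obviously \emph{span}, and then bound
their endomorphism algebras from above. A single chain of inequalities,
\eqref{Squeeze} below, has equal ends. This gives simultaneously the
independence of the pieces, the occurrence of every $\rho$, and the
endomorphism algebra. No generators, Gauss sums or formulas for group orders
are needed, and rank is used only to recognize our correspondence as $\eta$.
Apart from basic representation theory of finite groups, we quote only
Witt's theorem and the standard description of the oscillator
representation.

The ingredients are not new, and our contribution is the way they are
combined. The operators $T_L$ below belong to Howe's oscillator semigroup,
and Proposition \ref{Span} and Lemma \ref{Top} are in substance due to Howe
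(see \cite{Howe,GHRank}, in particular \cite[Theorem 0.4.14]{GHRank}; compare
also \cite{NRS,GNW,MG2}). The orbit count of Lemma \ref{Orbits} appears in
\cite{Kriz}. The two descriptions of a Lagrangian are the Cayley transform
and Goursat's lemma, the second being familiar from the doubling method and
from \cite{GNW}. Obtaining simple modules as quotients of modules induced
from subgroups is a standard idea in the representation theory of finite
semigroups. We prove all of these ingredients in the form we need.

\vspace{3mm}

Section \ref{SecEnd} finds a spanning set of the endomorphism algebra and
examines its action on the top part. Section \ref{SecComb} contains the one
count which we need. Theorem \ref{Main} is deduced in Section
\ref{SecProof}.

\section{Endomorphisms of the oscillator representation}\label{SecEnd}

To cover both ranges together, let $(U,E)$ stand for either $(W,V)$ or
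$(V,W)$. Write $a$ and $b$ for the forms on $U$ and $E$, and $G$ and $H$ for
their isometry groups. For a sign $s$, we have
\[
a(u,v)=s\,a(v,u),\qquad b(e,f)=-s\,b(f,e),
\]
and $U\otimes E$ carries the symplectic form $\langle\ ,\ \rangle=a\otimes b$.
We call $(U,E)$ \emph{stable} if $\dim U\le h_E$. This is the symplectic
stable range for $U=W$, and the orthogonal one for $U=V$. Stability is
assumed only where it is mentioned.

In Subsection \ref{SubFacts}, we fix notation for the oscillator
representation. Subsections \ref{SubOrbits} and \ref{SubLag} describe the
operators commuting with $H$, first by orbits and then by Lagrangians.
Subsection \ref{SubTop} restricts them to the top part.

\subsection{The Heisenberg action}\label{SubFacts}

We use the following two properties of $\omega=\omega[\bV]$, normalized as in
\cite[Theorem 2.4]{Ger}.

\begin{enumerate}
\item[(O1)] There are unitary operators $\tau(x)$, $x\in\bV$, which form a
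basis of $\End(\omega)$ and satisfy, for $g\in\Sp(\bV)$,
\[
\tau(x)\tau(y)=\psi(\tfrac12\langle x,y\rangle)\,\tau(x+y),\qquad
\omega(g)\tau(x)\omega(g)^{-1}=\tau(gx).
\]
\item[(O2)] For an isotropic subspace $Y\subseteq\bV$, the vectors fixed by
$\tau(Y)$ form a copy of $\omega[Y^\perp/Y]$. On it, $\tau(x)$ acts as
$\tau(x+Y)$ for $x\in Y^\perp$. An element $p\in\Sp(\bV)$ stabilizing $Y$
acts as $\epsilon(\det p|_Y)$ times its image in $\Sp(Y^\perp/Y)$.
\end{enumerate}

\noindent Property (O2) is the usual mixed model
\cite[Theorem 2.4(b)]{Ger}: the fixed space is the representation from which
$\omega$ is induced there. (A misprint omits the character $\epsilon$ from
that statement; see \cite[\S7]{HW} or \cite[Lemma 4.1.8]{FKS} for the correct
form.)

Let $\Omega$ be the restriction of $\omega[U\otimes E]$ to $G\times H$,
tensored with $\delta^N$ in the case $U=V$. (This twist is also used in
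\cite{MQZ}.) Let $G_k$ and $\Omega_k$ be the group and the representation
obtained in the same way from $(U[-k],E)$. Put $P_k=P_k^U$, and let $\chi_k$
be its character $\epsilon(\det)^{\dim E}$.

For an isotropic subspace $Z\subseteq U$, the operator
\[
\pi_Z=\frac1{|Z\otimes E|}\sum_{y\in Z\otimes E}\tau(y)
\]
is the orthogonal projection onto the space $\Omega^Z$ of vectors fixed by
$\tau(Z\otimes E)$. It commutes with $H$, and $g\pi_Zg^{-1}=\pi_{gZ}$ for
$g\in G$. An element $(p,h)\in P_k\times H$ has determinant
$\det(p|_{Z_k})^{\dim E}\det(h)^k$ on $Z_k\otimes E$. The factor
$\epsilon(\det h)^k$ is trivial if $U=W$, and changes $\delta^N$ into
$\delta^{N-k}$ if $U=V$. Hence (O2) gives
\begin{equation}\label{Fixed}
\Omega^{Z_k}\cong\chi_k\otimes\Omega_k
\quad\text{as representations of }P_k\times H.
\end{equation}
For isotropic $Z\supseteq Z_k$, this isomorphism carries $\pi_Z$ to
$\pi_{Z/Z_k}$.

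\subsection{Orbits}\label{SubOrbits}

Let $\cM_r$ be the space of $r\times r$ matrices $\gamma$ over $\F_q$ with
$\gamma^T=-s\gamma$. Let $\cD$ be the set of pairs $(D,\gamma)$, where
$D\subseteq U$ is any subspace and $\gamma\in\cM_{\dim D}$. Fix a basis
$d_1,\dots,d_r$ of each $D$. An element $z=\sum d_i\otimes z_i$ of
$D\otimes E$ has a Gram matrix
\[
\Gamma_D(z)=\bigl(b(z_i,z_j)\bigr)_{i,j}\in\cM_r.
\]
Let $\cO(D,\gamma)$ be the set of $z\in D\otimes E$ for which
$\Gamma_D(z)=\gamma$ and $z_1,\dots,z_r$ are linearly independent.

\begin{lemma}\label{Orbits}
The sums $\sum_{z\in\cO(D,\gamma)}\tau(z)$, taken for the non-empty sets
$\cO(D,\gamma)$, form a basis of $\End_H(\Omega)$. If $(U,E)$ is stable,
then $\dim\End_H(\Omega)=|\cD|$.
\end{lemma}

\begin{proof}
Independence of the $z_i$ means that $D$ is the smallest subspace with
$z\in D\otimes E$. So the sets $\cO(D,\gamma)$ partition $U\otimes E$. By
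Witt's theorem, each non-empty one is a single $H$-orbit. Since $H$ permutes
the basis in (O1), the first claim follows.

In the stable case, for $r\le\dim U$ there are bases $e_1,\dots,e_r$ and
$f_1,\dots,f_r$ of two isotropic subspaces of $E$ such that
$(b(e_i,f_j))$ is the identity matrix. For $\gamma\in\cM_r$, the vectors
$z_i=e_i+\frac12\sum_l\gamma_{li}f_l$ are independent, and
$b(z_i,z_j)=\frac12(\gamma_{ij}-s\gamma_{ji})=\gamma_{ij}$. Thus no
$\cO(D,\gamma)$ is empty.
\end{proof}

\subsection{Operators attached to Lagrangians}\label{SubLag}

Give $U\oplus U$ the form whose value on $(u,v)$ and $(u',v')$ is
$a(u,u')-a(v,v')$. Let $\cL$ be the set of its \emph{Lagrangians}, that is,
of subspaces $L$ with $L=L^\perp$. Equivalently, $L$ is isotropic of
dimension $\dim U$.

\begin{lemma}\label{Cayley}
Write $[m,d]=(m+\frac d2,\,m-\frac d2)\in U\oplus U$. For $(D,\beta)\in\cD$,
view $\beta$ as a bilinear form on $D$, and put
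\[
L(D,\beta)=\{[m,d]\mid d\in D,\ a(m,d')=\beta(d,d')\text{ for all }d'\in D\}.
\]
Then $(D,\beta)\mapsto L(D,\beta)$ is a bijection $\cD\to\cL$.
\end{lemma}

\begin{proof}
The form takes the value $a(m,d')+a(d,m')$ on $[m,d]$ and $[m',d']$. For an
arbitrary bilinear form $\beta$ on $D$, the space $L(D,\beta)$ has dimension
$\dim D+\dim D^\perp=\dim U$, and it determines $D$ and $\beta$. It is
isotropic exactly when $\beta(d,d')+s\beta(d',d)=0$ for all $d,d'\in D$, that
is, when $(D,\beta)\in\cD$.

Given $L\in\cL$, let $D$ be its image under $[m,d]\mapsto d$. If
$[m,0]\in L$, then $m\in D^\perp$. So $\beta(d,d')=a(m,d')$, for
$[m,d]\in L$, is a well-defined bilinear form on $D$. We have
$L\subseteq L(D,\beta)$, and the dimensions agree.
\end{proof}

For $L\in\cL$, regard $L\otimes E$ as a space of pairs of vectors in
$U\otimes E$, and define
\[
T_L=\sum_{(x,y)\in L\otimes E}\tau(x)\tau(y)^{-1}.
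\]
This operator commutes with $H$, because $H$ preserves $L\otimes E$. For
$(x,y)$ and $(x',y')$ in $L\otimes E$, we have
$\langle x,x'\rangle=\langle y,y'\rangle$. By (O1), the maps
$T\mapsto\tau(x)T\tau(y)^{-1}$ therefore define an action of the group
$L\otimes E$ on $\End(\Omega)$. Being the sum of the translates of the
identity, $T_L$ is invariant:
\begin{equation}\label{Intertwine}
\tau(x)\,T_L=T_L\,\tau(y)\qquad\text{for }(x,y)\in L\otimes E.
\end{equation}

\begin{proposition}\label{Span}
The operators $T_L$, $L\in\cL$, span $\End_H(\Omega)$.
\end{proposition}

\begin{proof}
Let $L=L(D,\beta)$ and $r=\dim D$. For $(x,y)\in L\otimes E$, put $z=x-y$ and
$w=(x+y)/2$. Then
$\tau(x)\tau(y)^{-1}=\psi(\frac12\langle w,z\rangle)\tau(z)$. The linear map
$(x,y)\mapsto z$ has image $D\otimes E$, and the definition of $L(D,\beta)$
gives
\[
\langle w,z\rangle=\beta\cdot\Gamma_D(z),\qquad\text{where }
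\beta\cdot\gamma=\sum_{i,j}\beta_{ij}\gamma_{ij}.
\]
Hence $T_L$ is a positive multiple of
\[
\sum_{\gamma\in\cM_r}\psi(\tfrac12\,\beta\cdot\gamma)\,F(D,\gamma),
\qquad\text{where }
F(D,\gamma)=\sum_{\substack{z\in D\otimes E\\ \Gamma_D(z)=\gamma}}\tau(z).
\]
As $q$ is odd, the pairing $\beta\cdot\gamma$ on $\cM_r$ is non-degenerate.
By Fourier inversion in $\beta$, every $F(D,\gamma)$ lies in the span of the
$T_L$. Now $F(D,\gamma)$ is the sum of $\tau(z)$ over $\cO(D,\gamma)$, plus
the sums over certain orbits $\cO(D',\gamma')$ with $D'\subsetneq D$. By
induction on $\dim D$, the span of the $T_L$ contains the basis of Lemma
\ref{Orbits}.
\end{proof}

\subsection{The top part}\label{SubTop}

Define $\Omega^\tp\subseteq\Omega$ as the common kernel of the $\pi_Z$ for
all isotropic $Z\ne0$. It is stable under $G\times H$. Define
$\Omega_k^\tp\subseteq\Omega_k$ likewise.

\begin{lemma}\label{Top}
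Every $H$-map $\Omega^\tp\to\Omega$ is given by the action of an element of
$\C G$. Consequently,
\begin{enumerate}
\item\label{TopOnto} the map $\C G_k\to\End_H(\Omega_k^\tp)$ is onto for
every $k$;
\item\label{TopDisjoint} $\Hom_H(\Omega_j^\tp,\Omega_k^\tp)=0$ for $j\ne k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Such a map extends to an $H$-endomorphism of $\Omega$, so by Proposition
\ref{Span} it is enough to consider the restriction of one $T_L$.

Suppose that $L$ contains a vector $(0,v)\ne0$. Then $Z=\F_qv$ is isotropic,
and \eqref{Intertwine} gives $T_L=T_L\pi_Z$. So $T_L$ vanishes on
$\Omega^\tp$.

Otherwise, $L$ is the graph of a linear map $U\to U$ which preserves $a$, so
$L=\{(gv,v)\mid v\in U\}$ for some $g\in G$. By \eqref{Intertwine} and (O1),
the operator $g^{-1}T_L$ commutes with every $\tau(y)$, and is therefore a
scalar. This proves the first claim.

Applied to $U[-j]$, the claim gives \eqref{TopOnto}, and shows that every
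$H$-map $\Omega_j^\tp\to\Omega_j$ takes values in $\Omega_j^\tp$. For $k>j$,
\eqref{Fixed} identifies the $H$-representation $\Omega_k$ with
$\Omega_j^{Z_k/Z_j}$, which meets $\Omega_j^\tp$ in $0$. This gives
\eqref{TopDisjoint} for $j<k$, and hence for $j>k$ by complete reducibility.
\end{proof}

\section{Counting Lagrangians}\label{SecComb}

We now count $\cL$ a second time, using the original coordinates on
$U\oplus U$. Put $n_k=|G/P_k|$. By Witt's theorem, $G$ is transitive on the
isotropic $k$-dimensional subspaces $Z\subseteq U$. So there are $n_k$ of
them, and each $Z^\perp/Z$ is isometric to $U[-k]$.

\begin{proposition}\label{Count}
If $(U,E)$ is stable, then
\[
\dim\End_H(\Omega)=\sum_{k=0}^{h_U}n_k^2\,|G_k|.
\]
\end{proposition}

\begin{proof}
By Lemmas \ref{Orbits} and \ref{Cayley}, the left side is $|\cL|$. For
$L\in\cL$, put
\[
Z=\{u\mid(u,0)\in L\},\qquad Z'=\{v\mid(0,v)\in L\}.
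\]
Since $L=L^\perp$, the two projections of $L$ to $U$ have images $Z^\perp$
and $Z'^\perp$. In particular, $Z$ and $Z'$ are isotropic, and
$L/(Z\oplus Z')$ is the graph of a bijective isometry
$\phi:Z^\perp/Z\to Z'^\perp/Z'$. This forces $\dim Z=\dim Z'$. Conversely,
for any such triple $(Z,Z',\phi)$, the preimage of the graph of $\phi$ in
$Z^\perp\oplus Z'^\perp$ is isotropic of dimension $\dim U$. There are
$n_k^2|G_k|$ triples with $\dim Z=k$.
\end{proof}

\section{The proof of Theorem \ref{Main}}\label{SecProof}

We first decompose $\Omega$ for an arbitrary stable pair, and then read off
the two parts of the theorem.

\subsection{The decomposition}

For an isotropic subspace $Z\subseteq U$, put
\[
\Omega(Z)=\{v\in\Omega^Z\mid\pi_{Z'}v=0\text{ for all isotropic }
Z'\supsetneq Z\}.
\]
For $\rho\in\widehat{G_k}$, define the $H$-representation
\[
\theta_{U[-k]}(\rho)=\Hom_{G_k}(\rho,\Omega_k^\tp).
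\]
It depends only on $U[-k]$, $E$ and $\rho$.

\begin{proposition}\label{Uniform}
If $(U,E)$ is stable, then $\Omega=\bigoplus_Z\Omega(Z)$, where $Z$ runs over
all isotropic subspaces of $U$. Moreover,
\begin{align}
\End_H(\Omega)&\cong\bigoplus_{k=0}^{h_U}M_{n_k}(\C G_k),\label{UnifEnd}\\
\Omega&\cong\bigoplus_{k=0}^{h_U}\ \bigoplus_{\rho\in\widehat{G_k}}
\Ind_{P_k}^G(\rho\otimes\chi_k)\otimes\theta_{U[-k]}(\rho),\label{UnifDec}
\end{align}
and the $\theta_{U[-k]}(\rho)$, for all $k$ and $\rho$, are irreducible and
pairwise non-isomorphic.
\end{proposition}

\begin{proof}
Form the external direct sum $X=\bigoplus_Z\Omega(Z)$. Addition of vectors is
a $G\times H$-map
\[
\Sigma:X\longrightarrow\Omega.
\]
The space $\Omega(Z)$ is the orthogonal complement of
$\sum_{Z'\supsetneq Z}\Omega^{Z'}$ in $\Omega^Z$. By descending induction on
$\dim Z$, every $\Omega^Z$ lies in the image of $\Sigma$. Taking $Z=0$, we
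see that $\Sigma$ is onto.

By \eqref{Fixed}, $\Omega(Z_k)\cong\chi_k\otimes\Omega_k^\tp$. Since
$g\,\Omega(Z)=\Omega(gZ)$ for $g\in G$, we obtain
\begin{equation}\label{XInd}
X\cong\bigoplus_k\Ind_{P_k}^G(\chi_k\otimes\Omega_k^\tp).
\end{equation}
In particular, as a representation of $H$, the space $X$ consists of $n_k$
copies of $\Omega_k^\tp$ for each $k$. Lemma \ref{Top}\eqref{TopDisjoint}
then gives
\begin{equation}\label{XEnd}
\End_H(X)\cong\bigoplus_kM_{n_k}\bigl(\End_H(\Omega_k^\tp)\bigr).
\end{equation}
The dimension of an endomorphism algebra is the sum of the squares of the
multiplicities, so it drops strictly on passing to a proper quotient. Using
the surjectivity of $\Sigma$, then \eqref{XEnd} with Lemma
\ref{Top}\eqref{TopOnto}, and then Proposition \ref{Count}, we find
\begin{equation}\label{Squeeze}
\dim\End_H(\Omega)\le\dim\End_H(X)\le\sum_kn_k^2\,|G_k|=\dim\End_H(\Omega).
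\end{equation}
Equality in the first place says that $\Sigma$ is an isomorphism. Equality in
the second says that each surjection $\C G_k\to\End_H(\Omega_k^\tp)$ is an
isomorphism. Now \eqref{XEnd} becomes \eqref{UnifEnd}.

Substituting $\Omega_k^\tp=\bigoplus_\rho\rho\otimes\theta_{U[-k]}(\rho)$
into \eqref{XInd} gives \eqref{UnifDec}. Finally, the map from
$\C G_k=\bigoplus_\rho\End(\rho)$ to
\[
\End_H(\Omega_k^\tp)=\bigoplus_{\rho,\rho'}\Hom(\rho,\rho')\otimes
\Hom_H\bigl(\theta_{U[-k]}(\rho),\theta_{U[-k]}(\rho')\bigr)
\]
is bijective. So the last $\Hom$-space has dimension $1$ for $\rho=\rho'$,
and $0$ otherwise. Different values of $k$ are separated by Lemma
\ref{Top}\eqref{TopDisjoint}.
\end{proof}

Both isomorphisms are explicit. From right to left, \eqref{UnifDec} is the
map $\Sigma$. For \eqref{UnifEnd}, choose for each isotropic $Z$ of dimension
$k$ an element $g_Z\in G$ with $g_ZZ_k=Z$, and regard $G_k$ as a factor of a
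Levi subgroup of $P_k$. The matrix whose only non-zero entry is $g\in G_k$,
in position $(Z,Z')$, acts on $\Omega(Z')$ by $g_Z\,g\,g_{Z'}^{-1}$ and on the
other summands by zero.

\subsection{The two ranges}\label{SubRanges}

\begin{proof}[Proof of Theorem \ref{Main}]
For part \eqref{MainO}, take $(U,E)=(V,W)$ and put $\zeta_V^W=\theta_V$. Then
$\chi_k=\epsilon(\det)^n$ and $\omega[V\otimes W]=\Omega\otimes\delta^N$, so
Proposition \ref{Uniform} gives both formulas and the injectivity. Any two
symplectic spaces of different dimensions are of the form $V$ and $V[-k]$, so
it gives the disjointness of the images as well.

For part \eqref{MainSp}, take $(U,E)=(W,V)$. Then $\chi_k=1$ and
$\omega[V\otimes W]=\Omega$. By Proposition \ref{Uniform}, it remains only to
check that $\theta_W=\eta_W^V$ whenever $n\le N$.

We recall the definition from \cite{GHSmall}. Fix a Lagrangian
$\Lambda\subseteq V$, and let $R$ be the unipotent radical of its stabilizer.
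The characters of the abelian group $R$ are labelled by the symmetric
bilinear forms on $\Lambda$. The \emph{rank} of a representation of $\Sp(V)$
is the largest rank of a form occurring in its restriction to $R$. By
definition, $\eta_W^V(\rho)$ is the unique irreducible constituent of rank
$n$ in
\[
\Theta(\rho)=\Hom_{\Or(W)}(\rho,\omega[V\otimes W]).
\]

In the Schr\"odinger model, $\omega[V\otimes W]$ has a basis $v_x$ indexed by
$x\in\Hom(\Lambda,W)$. An element $g\in\Or(W)$ sends $v_x$ to $\pm v_{gx}$,
and $R$ acts on $v_x$ by the character labelled by the pullback $x^*B$. Thus
$\omega[V\otimes W]$ has rank at most $n$. Since $n\le N$, we can choose $x$
surjective. Then $x^*B$ has rank $n$, and the $v_{gx}$ span a regular
representation of $\Or(W)$ on which $R$ acts by the corresponding character.
So every $\Theta(\rho)$ has a constituent of rank $n$. By \eqref{UnifDec},
$\Theta(\rho)$ is the sum of $\theta_W(\rho)$ and of constituents of the
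representations $\omega[V\otimes W[-k]]$ with $k\ge1$, whose rank is at most
$n-2k$. Hence $\theta_W(\rho)$ is the unique constituent of rank $n$.
\end{proof}

\noindent{\bf Remark:} In the proof of Proposition \ref{Uniform}, stability
served only to make all the sets $\cO(D,\gamma)$ non-empty. For an arbitrary
pair, $\Omega$ is still a quotient of \eqref{XInd}. If the pair is not
stable, then $\cO(U,0)$ is empty, so $\dim\End_H(\Omega)<|\cL|$ and
\eqref{UnifEnd} fails. The stable ranges are thus exactly those in which
\eqref{UnifEnd} holds.

\appendix

\section{The quadratic character in two examples}

We check that the characters of $\GL(Z_k)$ in Theorem \ref{Main} cannot be
replaced by $\epsilon(\det)$ throughout.

First let $W$ be a hyperbolic plane and $N\ge2$. By (O2), the space
$\Omega^{Z_1}$ is a line on which $\Sp(V)$ acts trivially, and on which
$t\in\GL(Z_1)\subset\Or(W)$ acts by $\epsilon(t^{2N})=1$. The trivial
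representation of $\Sp(V)$ has rank $0$, so it occurs only in the term $k=1$
of \eqref{EtaDec}. With $\epsilon(\det)$ inserted, its multiplicity space
would be $\Ind_{\GL(Z_1)}^{\Or(W)}(\epsilon)$. This restricts to
$\epsilon\oplus\epsilon$ on $\GL(Z_1)$, and has no fixed line.

Next let $N=1$, with $n$ even and $h_W\ge2$. By \eqref{ZetaDec}, exactly one
irreducible representation of $\Or(W)$ has a reducible multiplicity space,
and that space is $\Ind_{P_1^V}^{\Sp(V)}(1)$. With $\epsilon(\det)$ in place
of $\epsilon(\det)^n$, it would be $\Ind_{P_1^V}^{\Sp(V)}(\epsilon)$. These
are not isomorphic, as only the first contains the trivial representation.

For odd $n$, formula \eqref{ZetaDec} has the character printed in
\cite{Kriz}. In the symplectic stable range, the printed formula becomes
correct if the actions of all the orthogonal groups, including those used to
define $\eta$, are twisted by $\epsilon$ of the spinor norm. Indeed, this
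character of $\Or(W)$ restricts on $P_k^W$ to $\epsilon(\det)$ times the
corresponding character of $\Or(W[-k])$.

\end{document}
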